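\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Exact number of positive and of radial sign-changing solutions for every mass: NLS on rectangles, in anisotropic traps and on balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We count the solutions of
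\[
-\Delta u+V(x)u+\la u=|u|^{p-2}u \ \text{ in }\Omega\subset\R^N,\qquad u\in H_0^1(\Omega),\qquad \int_\Omega u^2dx=\mu,
\]
for every $\mu>0$ and every exponent $2<p\le 2+4/N$. Our main result concerns planar problems without radial symmetry. It covers every rectangle with $V=0$, and the whole plane with any anisotropic harmonic potential. For $p<4$ there is exactly one positive solution of each mass. For the cubic equation there is exactly one below the mass of the Townes soliton, and none otherwise. In particular, the two-dimensional attractive Gross--Pitaevskii functional in an anisotropic harmonic trap has a unique minimizer, up to phase, for all couplings below collapse. We also classify all radial solutions on the ball in every dimension $N\ge2$. There is, up to sign, at most one with a given mass and a given number of nodes, and we determine when it exists. The proofs rest on an identity that writes the second variation of the energy at any of these solutions as a sum of squares.

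\medskip
\noindent{\bf Key Words:} Normalized solutions; uniqueness; mass monotonicity; sign-changing solutions; Gross--Pitaevskii equation.
\end{abstract}

\section{Introduction and main results}

On the whole space, positive solutions of prescribed mass are counted by scaling. For Sobolev-subcritical $p>2$, the equation
\begin{equation}\label{eqRN}
-\Delta Q+Q=|Q|^{p-2}Q,\qquad Q\in H^1(\R^N),
\end{equation}
has a unique positive radial solution \cite{Kwong}, which we denote by $Q$. The solution of frequency $\la$ is $\la^{1/(p-2)}Q(\sqrt\la\,x)$. Its mass is a power of $\la$, which is increasing, constant or decreasing according as $p$ is smaller than, equal to or larger than $p_c:=2+4/N$.

A boundary or a potential destroys this argument. Consider
\begin{equation}\label{eqmain}
-\Delta u+V(x)u+\la u=|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in H_0^1(\Omega),\quad \int_\Omega Vu^2dx<\infty,
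\end{equation}
where $\la\in\R$ is unknown and
\begin{equation}\label{eqmass}
\int_\Omega u^2dx=\mu .
\end{equation}
For $V=0$, existence is now well understood: infinitely many solutions exist for every mass, even when $p\ge p_c$. See Soave \cite{Soave} for radial solutions on the ball and Wang and Chang \cite{WC} for general domains, and \cite{PV,SZ} for earlier results.

Much less is known about the \emph{exact number} of solutions. Let $\Omega=B_1$ and $V=0$. Following \cite{FM,FSK}, Noris, Tavares and Verzini \cite{NTV} proved that for $p\le p_c$ there is at most one positive solution of each mass. For $p>p_c$, Song and Zou \cite{SZ} proved that there are exactly two when $\mu$ is small, and raised the problem of obtaining such counts on other convex domains. Both proofs rely on the uniqueness theory for positive solutions of the radial ODE. This leads to two questions.
\begin{itemize}
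\item[{\bf(Q1)}:] Can the positive solutions be counted, for all masses, when the problem does not reduce to an ODE?
\item[{\bf(Q2)}:] Can sign-changing solutions be counted, for all masses, at least in the radial class?
\end{itemize}
We answer (Q1) in the following setting.
\begin{itemize}
\item[{\bf(H)}] $N=2$, and $\Omega$ is either a rectangle $(-\ell_1,\ell_1)\times(-\ell_2,\ell_2)$ or the plane, in which case we put $\ell_1=\ell_2=\infty$. The potential $V\in C^\infty(\overline\Omega)$ is nonnegative, convex and even in each variable, and $\partial_1\partial_2V\le0$ for $x_1,x_2>0$. If $\Omega=\R^2$, then $V\to\infty$ at infinity, with at most polynomial growth.
\end{itemize}
The main examples are $V=0$ on an arbitrary rectangle and $V=\omega_1^2x_1^2+\omega_2^2x_2^2$ on $\R^2$ with arbitrary $\omega_1,\omega_2>0$. Let $\la_1$ be the first Dirichlet eigenvalue of $-\Delta+V$, and set
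\[
E(u)=\frac12\int_\Omega\big(|\nabla u|^2+Vu^2\big)dx-\frac1p\int_\Omega|u|^pdx .
\]

\begin{theorem}\label{thmplane}
Assume (H) and $2<p\le4$. Put $\mu^*=+\infty$ if $p<4$ and $\mu^*=\|Q\|_{L^2}^2$ if $p=4$.
\begin{itemize}
\item[(i)] Problem \eqref{eqmain}--\eqref{eqmass} has exactly one positive solution if $0<\mu<\mu^*$, and none if $\mu\ge\mu^*$. Up to sign, this solution is the only minimizer of $E$ under the constraint \eqref{eqmass}.
\item[(ii)] For each $\la>-\la_1$, equation \eqref{eqmain} has exactly one positive solution $u_\la$. It is nondegenerate and has Morse index one. The map $\la\mapsto u_\la$ is of class $C^1$, and
\[
\frac{d}{d\la}\int_\Omega u_\la^2dx>0\qquad\text{for all }\la>-\la_1 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{corGP}
Assume (H). For every $0<a<\|Q\|_{L^2}^2$, where $Q$ is the cubic ground state, the Gross--Pitaevskii functional
\[
\int_\Omega\Big(|\nabla w|^2+V|w|^2-\frac a2|w|^4\Big)dx,\qquad w\in H^1_0(\Omega;\mathbb C),\quad \int_\Omega|w|^2dx=1,
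\]
has exactly one minimizer up to a constant phase.
\end{corollary}

The inequality in Theorem \ref{thmplane} (ii) is the Vakhitov--Kolokolov stability condition. Since the minimizers form a single orbit, the argument of \cite{CL} shows that each standing wave $e^{i\la t}u_\la$ is orbitally stable among solutions that conserve mass and energy. The closest earlier results known to us are the following.
\begin{itemize}
\item On bounded domains with $N\ge2$, the statement of Theorem \ref{thmplane} was known for the ball \cite{NTV}. The stability problem for the planar cubic equation goes back to Fibich and Merle \cite{FM}. Rectangles were studied numerically in \cite{FS}.
\item In a trap, Gross--Pitaevskii minimizers exist precisely for $a<\|Q\|_{L^2}^2$ \cite{GS}. For non-radial traps, uniqueness was known for small $a$ \cite{GZZ} and, under a nondegeneracy condition, for $a$ close to $\|Q\|_{L^2}^2$ \cite{GLW}. Monotonicity of the mass on the whole frequency interval was recently proved for radial harmonic and quartic traps \cite{Rad}.
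\item For $V=0$ and the single frequency $\la=0$, uniqueness of the positive solution is known on symmetric planar domains \cite{Dancer,DGP} and, very recently, on convex planar domains \cite{CLPZZ,BCDT}. Uniqueness at fixed frequency does not by itself give uniqueness at fixed mass.
\end{itemize}

Our answer to (Q2) holds in the setting
\begin{itemize}
\item[{\bf(B)}] $N\ge2$, $\Omega=B_1$, $V=0$, and all functions are radial.
\end{itemize}
A \emph{node} of a radial function is a zero of its profile in the open interval of radii. Let $\La_k$ be the Dirichlet eigenvalue of $-\Delta$ on $B_1$ whose radial eigenfunction has $k$ nodes.

\begin{theorem}\label{thmball}
Assume (B) and $2<p\le p_c$, and let $k\ge0$. For each $\la>-\La_k$, equation \eqref{eqmain} has, up to sign, exactly one radial solution with $k$ nodes, and it has none for $\la\le-\La_k$. This solution is nondegenerate among radial functions, and its mass has positive derivative with respect to $\la$. Moreover:
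\begin{itemize}
\item[(i)] If $p<p_c$, then for every $\mu>0$ problem \eqref{eqmain}--\eqref{eqmass} has, up to sign, exactly one radial solution with $k$ nodes.
\item[(ii)] If $p=p_c$, there is exactly one such solution for $0<\mu<\mu_k$ and none for $\mu\ge\mu_k$. Here $\mu_k$ is the mass of a radial solution of \eqref{eqRN} with $k$ nodes. One has $\mu_0=\|Q\|_{L^2}^2$ and $\mu_{k+1}>\mu_k+\mu_0$.
\end{itemize}
\end{theorem}

The case $k=0$ is the theorem of \cite{NTV}. For fixed $\la>0$ and $N\ge3$, uniqueness of radial solutions with $k$ nodes is due to Tang \cite{Tang}. We use neither result. For $k\ge1$, the monotonicity of the mass and the resulting count appear to be new.

We now describe the method. We perturb a solution $u$ by transporting the density $u^2$ along the map $x\mapsto x+t\nabla\psi(x)$. This is McCann's displacement interpolation \cite{McCann}; see \cite{CS} for its use with gradient energies in one dimension. The focusing term works against convexity along such paths. Nevertheless, for $p\le p_c$ the equation absorbs it, and the second variation is governed by the stress tensor of $u$ (Proposition \ref{propid}).

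In the plane, we write this tensor as a positive diagonal tensor plus the tensor generated by an Airy stress function, a classical device of elasticity. The stress function is
\[
\Theta(x)=\int_{x_1}^{\ell_1}\!\int_{x_2}^{\ell_2}\partial_1u\,\partial_2u .
\]
The second variation then becomes a sum of squares, provided that $0\le\Theta\le u^2/3$. The lower bound follows from the method of moving planes. The upper bound follows from the inequality $u\,\partial_1\partial_2u\ge\partial_1u\,\partial_2u$ in the first quadrant, which we prove for every positive solution. Hence \emph{every} positive solution is a nondegenerate local minimizer at its own mass, and a continuation argument finishes the proof. On the ball, a Pohozaev function takes the place of $\Theta$.

\begin{remark}
The range $p\le p_c$ is the natural one for uniqueness: for $p>p_c$, a bounded domain carries two positive solutions of each small mass \cite{NTV,PV}. We do not obtain a count for $p>p_c$. Nor do we cover general convex domains, or boxes in dimension $N\ge3$.
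\end{remark}

Section \ref{secpre} contains preliminary lemmas, and Section \ref{secid} the formula for the second variation. We apply it under (H) in Section \ref{secplane} and under (B) in Section \ref{secball}. The proofs of the theorems are completed in Section \ref{secbranch}.

\medskip
\noindent\textbf{Notations}
\begin{itemize}
\item $\cH=\{u\in H_0^1(\Omega):\int Vu^2<\infty\}$, restricted to radial functions under (B). It embeds compactly in $L^2$ and $L^p$. Integrals without a domain are over $\Omega$.
\item Numerical subscripts on $u,v,V,\psi,\Theta$ denote partial derivatives.
\item For matrices, $A:B=\sum A_{ij}B_{ij}$ and $|A|^2=A:A$. We write $z^-=\max\{-z,0\}$.
\item For a solution $u$ of \eqref{eqmain},
\[
L=-\Delta+V+\la-(p-1)|u|^{p-2},\qquad L_-=-\Delta+V+\la-|u|^{p-2},
\]
and $\cQ$ is the quadratic form of $L$ on $\cH$.
\item Under (H), $G=(0,\ell_1)\times(0,\ell_2)$.
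\end{itemize}

\section{Preliminary}\label{secpre}

The first lemma reduces nondegeneracy and mass monotonicity to a single inequality.

\begin{lemma}\label{lemlin}
Let $u\in\cH\setminus\{0\}$ solve \eqref{eqmain} and have $k+1$ nodal domains. Let $u^{(0)},\dots,u^{(k)}\in\cH$ be its restrictions to them, extended by zero, and put
\[
\cY=\Big\{\phi\in\cH:\int u^{(j)}\phi=0\text{ for }j=0,\dots,k\Big\}.
\]
If $\cQ>0$ on $\cY\setminus\{0\}$, then $L:\cH\to\cH'$ is invertible and $\cQ$ has index $k+1$. Moreover, the solution of $Ly=-u$ satisfies $\int uy>0$.
\end{lemma}

\begin{proof}
Let $\cZ$ be the span of the $u^{(j)}$, so that $\cH=\cZ\oplus\cY$. Since $\cQ(u^{(j)})=-(p-2)\int|u^{(j)}|^p$, the form is negative definite on $\cZ$. A subspace on which $\cQ\le0$ meets $\cY$ only at $0$, and so has dimension at most $k+1$. This gives the index. If $L\varphi=0$ with $\varphi\ne0$, then $\cZ\oplus\R\varphi$ would be such a subspace of dimension $k+2$. Thus $L$ is invertible, by the Fredholm alternative.

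Write $y=z+\eta$ with $z\in\cZ$ and $\eta\in\cY$. We have $\cQ(y,\eta)=-\int u\eta=0$, hence $\cQ(z)=\cQ(y)+\cQ(\eta)$. Therefore $\int uy=-\cQ(y)=\cQ(\eta)-\cQ(z)>0$.
\end{proof}

Next we record the symmetry and regularity needed under (H).

\begin{lemma}\label{lemreg}
Assume (H), and let $u$ be a positive solution of \eqref{eqmain}. Then $u$ is smooth in $\Omega$ and even in each variable, and $u_i<0$ in $\Omega\cap\{x_i>0\}$. Suppose further that $\phi,\chi\in\cH$ satisfy $L\phi=\nu\phi+\nu_0u$ and $L_-\chi=\phi$ for some $\nu,\nu_0\in\R$.
\begin{itemize}
\item[(a)] If $\Omega=\R^2$, then $u,\phi,\chi$ are smooth and decay exponentially, together with their first and second derivatives.
\item[(b)] If $\Omega$ is a rectangle, let $d(x)=\cos\frac{\pi x_1}{2\ell_1}\cos\frac{\pi x_2}{2\ell_2}$. Then $u\in C^3(\overline\Omega)$, and $u=d\tilde u$ with $\tilde u\in C^2(\overline\Omega)$ positive on $\overline\Omega$. Moreover $\chi/u\in C^3(\overline\Omega)$, and its normal derivative vanishes on each side.
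\end{itemize}
\end{lemma}

\begin{proof}
Since $V$ is convex and even in $x_i$, it is nondecreasing in $|x_i|$. Symmetry and strict monotonicity are then the standard conclusions of the method of moving planes; see \cite{BN} for the rectangle and \cite{Li} for the plane. In the plane the procedure cannot stop at a line $x_i=t\ne0$, because $V$ would then be periodic in $x_i$.

(a) As $V\to\infty$, the comparison principle shows successively that $u$, $\phi$ and $\chi$ are $O(e^{-m|x|})$ for every $m$. By convexity, $\nabla V$ has polynomial growth. Interior estimates give the decay of the derivatives.

(b) Reflect $u$ oddly and $V$ evenly across the sides. Elliptic regularity gives $u\in C^2$. Then $Vu$ and $|u|^{p-2}u$ are $C^{1,\alpha}$ for some $\alpha>0$, so $u\in C^{3,\alpha}$.

Let $\cM$ be the product of two round $3$-spheres with radii $2\ell_1/\pi$ and $2\ell_2/\pi$. We regard a function on $\Omega$ as a function on $\cM$ that depends only on the signed distances $x_1,x_2$ from the two equators. Then
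\[
\Delta(dg)=d\,(\Delta_{\cM}g-\kappa g),\qquad \kappa=\frac{\pi^2}{4\ell_1^2}+\frac{\pi^2}{4\ell_2^2}.
\]
The set in $\cM$ corresponding to $\partial\Omega$ has codimension $3$, hence zero capacity. So $g\mapsto dg$ identifies the functions of this type in $H^1(\cM)$ with $H_0^1(\Omega)$.

It follows that $u/d$, $\phi/d$ and $\chi/d$ successively solve linear equations on $\cM$ with H\"older coefficients and data. They therefore belong to $C^{2,\alpha}(\cM)$, and $\tilde u=u/d>0$ on $\cM$ by the strong maximum principle. The quotient $g=\chi/u$ satisfies
\[
-\Delta_{\cM}g-2\nabla\log\tilde u\cdot\nabla g=\phi/u ,
\]
so $g\in C^{3,\alpha}(\cM)$. Along a great circle through the poles of either factor, $g$ is even about each pole. This gives the boundary condition.
\end{proof}

We shall also use the following form of the maximum principle.

\begin{lemma}\label{lemmax}
Let $W\in C(G)$, and suppose that $(-\Delta+W)h\ge0$ for some positive $h\in C^2(G)$. Let $z\in C^2(G)$ satisfy $(-\Delta+W)z>0$. If $z^-\in L^2(G)$ and $z^-=O(\operatorname{dist}(\cdot,\partial G))$ on bounded subsets of $G$, then $z\ge0$.
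\end{lemma}

\begin{proof}
The existence of $h$ implies that $\int_G(|\nabla\eta|^2+W\eta^2)\ge0$ for Lipschitz $\eta$ with compact support in $G$. For a cut-off function $\zeta$ with compact support in $G$, it follows that
\[
\int_G\zeta^2z^-(-\Delta+W)z=\int_G(z^-)^2|\nabla\zeta|^2-\int_G\big(|\nabla(\zeta z^-)|^2+W(\zeta z^-)^2\big)\le\int_G(z^-)^2|\nabla\zeta|^2 .
\]
Take $\zeta$ to be the product of a cut-off at distance $\delta$ from $\partial G$ and a cut-off at radius $R$. The right side tends to $0$ when $\delta\to0$ and then $R\to\infty$. Hence $z^-=0$.
\end{proof}

\section{The second variation along transport maps}\label{secid}

In this section we assume (H) or (B), and $u\in\cH\cap C^2(\overline\Omega)$ is a solution of \eqref{eqmain}, possibly sign-changing. Its stress tensor is
\begin{equation}\label{eqT}
T=\nabla u\otimes\nabla u-\Big(\frac12|\nabla u|^2+\frac12(V+\la)u^2-\frac1p|u|^p\Big)I,\qquad \dv T=-\frac12u^2\nabla V .
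\end{equation}
For $\psi\in C^3(\overline\Omega)$ with bounded support we write
\[
A=D^2\psi,\qquad\theta=\Delta\psi,\qquad Y=\frac12\nabla|A|^2-A\nabla\theta,\qquad K=|D^3\psi|^2-|\nabla\theta|^2 .
\]
Since $\dv A=\nabla\theta$, we have
\begin{equation}\label{eqY}
\dv Y=K,\qquad \nabla|A|^2-\dv(A^2)=Y .
\end{equation}
The first identity holds in the sense of distributions, as one sees by mollifying $\psi$. We also put
\begin{equation}\label{eqR}
\mathcal R=\frac{p-2}p|u|^p\Big(|A|^2-\frac{p-2}4\theta^2\Big)+\frac12u^2D^2V(\nabla\psi,\nabla\psi).
\end{equation}
Because $|A|^2\ge\theta^2/N$ and $V$ is convex, \emph{we have $\mathcal R\ge0$ whenever $p\le p_c$.}

\begin{proposition}\label{propid}
Suppose that $x\mapsto x+t\nabla\psi(x)$ maps $\Omega$ onto itself for small $|t|$. Then $\phi=\nabla\psi\cdot\nabla u+\frac12\theta u$ belongs to $\cH$, and
\begin{equation}\label{eqid}
\cQ(\phi)=\int\Big(3\,T:A^2+u^2K+\frac14u^2|\nabla\theta|^2+\mathcal R\Big).
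\end{equation}
\end{proposition}

\begin{proof}
Let $J=\det(I+tA)$, and define $u^t$ by $u^t(x+t\nabla\psi(x))=u(x)J(x)^{-1/2}$. Then $u^t$ has the same mass as $u$, and $u^t=u-t\phi+o(t)$ in $\cH$. Since $u$ is a critical point of the $C^2$ functional $E+\frac\la2\|\cdot\|_{L^2}^2$, we get
\[
2E(u^t)=2E(u)+t^2\cQ(\phi)+o(t^2).
\]
On the other hand, a change of variables gives
\[
2E(u^t)=\int\Big(\big|(I+tA)^{-1}\big(\nabla u-\tfrac12u\nabla\log J\big)\big|^2+V(x+t\nabla\psi)u^2-\frac2p|u|^pJ^{-\frac{p-2}2}\Big).
\]
We have $\log J=t\theta-\frac12t^2|A|^2+O(t^3)$ in $C^1$. The vector in the first term is therefore
\[
\nabla u-t\big(A\nabla u+\tfrac12u\nabla\theta\big)+t^2\big(A^2\nabla u+\tfrac12uA\nabla\theta+\tfrac14u\nabla|A|^2\big)+O(t^3).
\]
Comparing the coefficients of $t^2$, we obtain
\begin{align}
\cQ(\phi)=\int\Big(&3|A\nabla u|^2+\frac14u^2|\nabla\theta|^2+\nabla(u^2)\cdot\big(A\nabla\theta+\tfrac14\nabla|A|^2\big)\nonumber\\
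&+\frac12u^2D^2V(\nabla\psi,\nabla\psi)-\frac{p-2}{2p}|u|^p\Big(|A|^2+\frac{p-2}2\theta^2\Big)\Big).\label{eqraw}
\end{align}
Now $A\nabla\theta+\frac14\nabla|A|^2=\frac34\nabla|A|^2-Y$, and both $u^2$ and its gradient vanish on $\partial\Omega$. By \eqref{eqY}, the third term of \eqref{eqraw} contributes
\[
\int\Big(u^2K-\frac34\Delta(u^2)|A|^2\Big).
\]
The equation gives $\frac12\Delta(u^2)=|\nabla u|^2+(V+\la)u^2-|u|^p$, and so
\[
3|A\nabla u|^2-\frac34\Delta(u^2)|A|^2=3\,T:A^2+\frac{3(p-2)}{2p}|u|^p|A|^2 .
\]
Substituting in \eqref{eqraw} yields \eqref{eqid}.
\end{proof}

\section{Positive solutions without radial symmetry}\label{secplane}

Throughout this section we assume (H), and $u$ is an arbitrary positive solution of \eqref{eqmain}.

\subsection{An inequality for the mixed derivative}

\begin{lemma}\label{lemtp}
We have $u\,u_{12}\ge u_1u_2$ in $G$.
\end{lemma}

\begin{proof}
Put $v=-\log u$, $U=u^{p-2}$ and
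\[
w=u_{12}-\frac{u_1u_2}u=-uv_{12}.
\]
By Lemma \ref{lemreg}, $v_1,v_2>0$ in $G$. Hence $u_{12}\ge w$, and both $u_{12}^-$ and $w^-$ are bounded by $|w|$.

\emph{Step 1: boundary behavior.} By evenness, $w$ vanishes on the axes. On a rectangle we have $w=u\,\partial_1\partial_2\log\tilde u$. Also $d\,D^3\tilde u$ is bounded, because $u\in C^3$ and $\tilde u\in C^2$. Thus $w$ is Lipschitz and vanishes on $\partial\Omega$. On the plane, $w$ is smooth. It decays exponentially, by the elementary bound $|\nabla u(x)|^2\le Cu(x)\|u\|_{C^2(B_1(x))}$ for nonnegative functions. In both cases $u_{12}^-$ and $w^-$ satisfy the conditions of Lemma \ref{lemmax}.

\emph{Step 2: $u_{12}\ge0$.} Differentiating \eqref{eqmain}, we find in $G$ that $L(-u_1)=V_1u\ge0$ and
\[
Lu_{12}=(p-1)(p-2)u^{p-3}u_1u_2-V_1u_2-V_2u_1-V_{12}u>0 .
\]
The claim follows from Lemma \ref{lemmax} with $h=-u_1$.

\emph{Step 3: $w\ge0$.} In terms of $v$, the equation reads $\Delta v-|\nabla v|^2+V+\la=U$. Therefore
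\begin{align}
\Delta v_i&=2\nabla v\cdot\nabla v_i-V_i-(p-2)Uv_i,\label{eqvi}\\
\Delta v_{12}&=2\nabla v\cdot\nabla v_{12}+2v_{12}\Delta v-V_{12}-(p-2)Uv_{12}+(p-2)^2Uv_1v_2 .\label{eqv12}
\end{align}
Here we used the planar identity $\nabla v_1\cdot\nabla v_2=v_{12}\Delta v$. Consider the operator
\[
\widetilde L=L+2\Delta v=-\Delta+|\nabla v|^2+\Delta v-(p-2)U .
\]
For any smooth $f$ we have $L(uf)=u\big(-\Delta f+2\nabla v\cdot\nabla f-(p-2)Uf\big)$. Hence \eqref{eqv12} gives
\[
\widetilde Lw=u\big((p-2)^2Uv_1v_2-V_{12}\big)>0\quad\text{in }G .
\]
It remains to find a positive supersolution of $\widetilde L$. Let $h=\sqrt{v_1v_2}$. Then
\[
\frac{\Delta h}h=\frac12\Big(\frac{\Delta v_1}{v_1}+\frac{\Delta v_2}{v_2}\Big)-\frac14\Big|\nabla\log\frac{v_1}{v_2}\Big|^2,
\]
and by \eqref{eqvi},
\[
\frac12\Big(\frac{\Delta v_1}{v_1}+\frac{\Delta v_2}{v_2}\Big)=\Delta v+\frac{v_{12}}{v_1v_2}|\nabla v|^2-\frac12\Big(\frac{V_1}{v_1}+\frac{V_2}{v_2}\Big)-(p-2)U .
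\]
Since $u_{12}=u(v_1v_2-v_{12})$, we conclude that
\[
\frac{\widetilde Lh}h=\frac14\Big|\nabla\log\frac{v_1}{v_2}\Big|^2+\frac12\Big(\frac{V_1}{v_1}+\frac{V_2}{v_2}\Big)+\frac{u_{12}}{uv_1v_2}|\nabla v|^2 .
\]
This is nonnegative by Step 2. Lemma \ref{lemmax} now gives $w\ge0$.
\end{proof}

\subsection{The stress function}

For $x\in\overline\Omega$ define
\[
\Theta(x)=\int_{x_1}^{\ell_1}\!\int_{x_2}^{\ell_2}(u_1u_2)(s,t)\,dt\,ds .
\]
The integrand is odd in each variable, so $\Theta$ is even in each variable.

\begin{lemma}\label{lemairy}
The function $\Theta$ belongs to $C^2(\overline\Omega)$ and vanishes with its gradient on $\partial\Omega$. It satisfies $0\le\Theta\le u^2/4$, and
\begin{equation}\label{eqsplit}
T=\operatorname{diag}(\sigma_1,\sigma_2)+D^2\Theta-(\Delta\Theta)I
\end{equation}
with continuous functions $\sigma_1,\sigma_2$ that are positive in $\Omega$.
\end{lemma}

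\begin{proof}
The regularity follows from Lemma \ref{lemreg}. The boundary conditions hold because $u_1u_2=0$ on the sides of a rectangle. In $G$, Lemma \ref{lemtp} gives
\[
0\le 4u_1u_2\le2u_1u_2+2uu_{12}=\partial_1\partial_2(u^2).
\]
Integration over $(x_1,\ell_1)\times(x_2,\ell_2)$ yields $0\le4\Theta\le u^2$.

The off-diagonal entry of \eqref{eqsplit} is the identity $T_{12}=u_1u_2=\Theta_{12}$. By \eqref{eqT},
\[
\Theta_{22}(x)=-\int_{x_1}^{\ell_1}\partial_2T_{12}(s,x_2)\,ds=\int_{x_1}^{\ell_1}\Big(\partial_1T_{11}+\frac12u^2V_1\Big)(s,x_2)\,ds .
\]
Hence $T_{11}=\sigma_1-\Theta_{22}$, where
\[
\sigma_1(x)=\frac12u_1(\ell_1,x_2)^2+\frac12\int_{|x_1|}^{\ell_1}(u^2V_1)(s,x_2)\,ds ,
\]
the first term being absent when $\ell_1=\infty$. Both terms are nonnegative. On a rectangle the first is positive, since $\tilde u>0$. On the plane the second is positive, since $V\to\infty$. The entry $T_{22}$ is treated in the same way.
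\end{proof}

\begin{lemma}\label{lemsos}
For $\psi$ and $\phi$ as in Proposition \ref{propid},
\begin{align}
\cQ(\phi)=\int\Big(&\frac{u^2-3\Theta}4\big[(\psi_{111}-3\psi_{122})^2+(\psi_{222}-3\psi_{112})^2\big]+\frac34\Theta|\nabla\theta|^2\nonumber\\
&+3\sigma_1|\nabla\psi_1|^2+3\sigma_2|\nabla\psi_2|^2+\mathcal R\Big).\label{eqsos}
\end{align}
If $p\le4$, every term of the integrand is nonnegative.
\end{lemma}

\begin{proof}
Two integrations by parts, using \eqref{eqY}, give
\[
\int\big(D^2\Theta-(\Delta\Theta)I\big):A^2=\int\nabla\Theta\cdot Y=-\int\Theta K .
\]
Insert this and \eqref{eqsplit} in \eqref{eqid}. The terms with third derivatives of $\psi$ become
\[
(u^2-3\Theta)K+\frac14u^2|\nabla\theta|^2=(u^2-3\Theta)\Big(|D^3\psi|^2-\frac34|\nabla\theta|^2\Big)+\frac34\Theta|\nabla\theta|^2 .
\]
Finally, apply the identity $s^2+3t^2-\frac34(s+t)^2=\frac14(s-3t)^2$ with $(s,t)=(\psi_{111},\psi_{122})$ and with $(s,t)=(\psi_{222},\psi_{112})$.
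\end{proof}

\subsection{Every positive solution is a strict local minimizer}

\begin{proposition}\label{propplane}
Let $2<p\le4$. Then $\cQ(\phi)>0$ for every $\phi\in\cH\setminus\{0\}$ with $\int u\phi=0$.
\end{proposition}

\begin{proof}
The four parity classes in $(x_1,x_2)$ are orthogonal for $\cQ$ and in $L^2$, so we may treat them separately.

\emph{Functions odd in some variable, say $x_1$.} Let $\nu$ be the first Dirichlet eigenvalue of $L$ on $\Omega^+=\Omega\cap\{x_1>0\}$, with eigenfunction $\varphi>0$. Since $L(-u_1)=V_1u$, Green's formula gives
\[
\nu\int_{\Omega^+}|u_1|\varphi=\int_{\Omega^+}V_1u\varphi+\int_{\partial\Omega^+}|u_1|\,|\nabla\varphi| .
\]
Both terms on the right are nonnegative. The first is positive on the plane. The second is positive on a rectangle, by Hopf's lemma on the side $x_1=\ell_1$. Thus $\nu>0$.

\emph{Functions even in both variables.} Let $\phi$ minimize $\cQ$ among such functions with $\int u\phi=0$ and $\int\phi^2=1$. A minimizer exists by compactness, and it solves $L\phi=\nu\phi+\nu_0u$ for some $\nu,\nu_0$. Since $u>0$, the kernel of $L_-$ is $\R u$. So $L_-\chi=\phi$ has a solution $\chi\in\cH$ that is even in both variables. Put $\psi=-2\chi/u$. Then
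\[
\phi=-\frac12L_-(u\psi)=\nabla\psi\cdot\nabla u+\frac12u\Delta\psi .
\]
We claim that
\begin{equation}\label{eqlower}
\cQ(\phi)\ge3\int\big(\sigma_1|\nabla\psi_1|^2+\sigma_2|\nabla\psi_2|^2\big).
\end{equation}
On a rectangle, Lemma \ref{lemreg} (b) shows that $\psi\in C^3(\overline\Omega)$ and that $\nabla\psi$ is tangent to the sides. Hence $x+t\nabla\psi$ preserves $\Omega$ for small $|t|$, and \eqref{eqlower} follows from Lemma \ref{lemsos}.

On the plane, apply Lemma \ref{lemsos} to $\zeta_R\psi$, where $\zeta_R$ is a standard smooth cut-off equal to $1$ on $B_R$. The corresponding function is
\[
\phi_R=L_-(\zeta_R\chi)=\zeta_R\phi-2\nabla\zeta_R\cdot\nabla\chi-\chi\Delta\zeta_R ,
\]
and $\phi_R\to\phi$ in $\cH$ by Lemma \ref{lemreg} (a). Since the integrand of \eqref{eqsos} is nonnegative, $\cQ(\phi_R)$ is at least the right side of \eqref{eqlower} with the integral restricted to $B_R$. Letting $R\to\infty$ proves the claim.

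If $\cQ(\phi)\le0$, then \eqref{eqlower} forces $D^2\psi=0$. As $\psi$ is even in both variables, it is constant, and so $\phi=0$. This is a contradiction.
\end{proof}

\section{Radial sign-changing solutions}\label{secball}

In this section we assume (B) and $2<p\le p_c$. Let $u$ be a nontrivial radial solution of \eqref{eqmain}. Then $u\in C^3(\overline{B_1})$ and $u(0)\ne0$. The zeros $0<r_1<\dots<r_k<r_{k+1}=1$ of its profile are simple. Define
\[
P=\frac12u'^2-\frac\la2u^2+\frac1p|u|^p,\qquad\Pi=P+\frac{N-2}{2r}uu' .
\]
The Pohozaev function $r^N\Pi$ is a familiar tool in ODE uniqueness proofs; see e.g.\ \cite{Tang}.

\begin{lemma}\label{lempoho}
We have $\Pi>0$ on $(0,1]$.
\end{lemma}

\begin{proof}
Since $P'=-(N-1)u'^2/r\le0$ and $P(1)>0$, we have $P>0$. This proves the claim wherever $uu'\ge0$. A direct computation gives
\begin{equation}\label{eqpoho}
(r^N\Pi)'=r^{N-1}u^2\Big[\Big(\frac Np-\frac{N-2}2\Big)|u|^{p-2}-\la\Big].
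\end{equation}
On a maximal interval where $uu'<0$, the bracket is strictly decreasing. So $r^N\Pi$ has no local minimum inside this interval. At both endpoints $uu'=0$, and hence $r^N\Pi\ge0$ there. Therefore $\Pi>0$ inside.
\end{proof}

\begin{proposition}\label{propball}
The form $\cQ$ is positive on $\cY\setminus\{0\}$, where $\cY$ is as in Lemma \ref{lemlin}.
\end{proposition}

\begin{proof}
Let $\phi$ minimize $\cQ$ on the $L^2$-unit sphere of $\cY$. It solves $L\phi=\nu\phi+\sum_j\nu_ju^{(j)}$, so $\phi\in C^2(\overline{B_1})$. Put
\[
a(r)=\frac2{r^Nu(r)^2}\int_0^ru\phi\,s^{N-1}ds .
\]
The function $a(|x|)$ is smooth near the origin. Since $\phi\in\cY$, the integral vanishes at each $r_j$. Near $r_j$, write $u=(r-r_j)g$ with $g\in C^2$ and $g(r_j)\ne0$. The integral then equals
\[
(r-r_j)^2\int_0^1t\,(g\phi\,s^{N-1})\big|_{s=r_j+t(r-r_j)}\,dt .
\]
Hence $a\in C^2([0,1])$ and $a(1)=\phi(1)/u'(1)=0$. So $a(|x|)x=\nabla\psi$ for a radial $\psi\in C^3(\overline{B_1})$, and $x+t\nabla\psi$ preserves $B_1$ for small $|t|$. By construction $\dv(u^2\nabla\psi)=2u\phi$, that is, $\phi=\nabla\psi\cdot\nabla u+\frac12\theta u$. Thus \eqref{eqid} applies.

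Let $b=ra'$. The matrix $A$ has the radial eigenvalue $a+b$ and the tangential eigenvalue $a$. Moreover
\[
\theta'=b'+\frac{Nb}r,\qquad|D^3\psi|^2=\Big(b'+\frac br\Big)^2+3(N-1)\frac{b^2}{r^2}.
\]
It follows that $K=-(N-1)S$, where
\[
S=\frac{2bb'}r+(N-2)\frac{b^2}{r^2}=r^{1-N}(r^{N-2}b^2)' .
\]
The Jacobian matrix of the field $a^2x$ has radial eigenvalue $a^2+2ab$ and tangential eigenvalue $a^2$. The radial eigenvalue of $T$ is $P$. Hence
\[
T:A^2=T:D(a^2x)+Pb^2 .
\]
The first term on the right has zero integral, because $\dv T=0$ and $a(1)=0$. One more integration by parts gives
\[
\int T:A^2=\int\Big(\Pi b^2-\frac{N-2}4\,\frac{(u^2)'}r\,b^2\Big)=\int\Big(\Pi b^2+\frac{N-2}4u^2S\Big).
\]
In \eqref{eqid}, the terms outside $\Pi$ and $\mathcal R$ now add up to $u^2$ times
\[
\frac14\Big(b'+\frac{Nb}r\Big)^2-\frac{N+2}4S=\frac14\Big(b'-\frac{2b}r\Big)^2 .
\]
We have shown that
\[
\cQ(\phi)=\int\Big(\frac14u^2\Big(b'-\frac{2b}r\Big)^2+3\Pi b^2+\mathcal R\Big).
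\]
If $\cQ(\phi)\le0$, Lemma \ref{lempoho} gives $b=0$. Then $a\equiv a(1)=0$ and $\phi=0$, a contradiction.
\end{proof}

\section{Exact number of solutions}\label{secbranch}

\subsection{The global branch}

We treat both settings together, with $2<p\le p_c$. Under (H) put $k=0$, and under (B) fix $k\ge0$.

For $u\in\cH$, let $e(u)$ be the $(k+1)$-th eigenvalue of $-\Delta+V-|u|^{p-2}$ on $\cH$. By the min-max principle, all eigenvalues of this operator depend continuously on $u$. The eigenvalue $e(u)$ is simple when $u$ is a solution or $u=0$. Put $\La=e(0)$, so that $\La=\la_1$ under (H) and $\La=\La_k$ under (B).

A nontrivial solution $u$ of \eqref{eqmain} is an eigenfunction of this operator, with eigenvalue $-\la$. Let
\[
\Sigma=\big\{(\la,u)\in\R\times\cH:\ u\ne0\text{ solves \eqref{eqmain} and }-\la=e(u)\big\}.
\]
Under (H), $\Sigma$ consists of the solutions of constant sign. Under (B), it consists of the solutions with $k$ nodes, by Sturm's oscillation theorem. By simplicity and continuity, $\Sigma$ is open and closed in the set of nontrivial solutions. Also $\la>-\La$ on $\Sigma$.

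\begin{proposition}\label{propbranch}
There is a $C^1$ curve $\la\mapsto u_\la$ such that $\Sigma=\{(\la,\pm u_\la):\la>-\La\}$. Each $u_\la$ is nondegenerate in $\cH$ and has Morse index $k+1$ there. The mass $M(\la)=\int u_\la^2$ satisfies $M'>0$, and $M(\la)\to0$ as $\la\to-\La$.
\end{proposition}

\begin{proof}
\emph{Step 1: small solutions.} Let $\varphi$ be an $L^2$-normalized eigenfunction for $\La$. With $u=\sqrt\mu\,w$ and $\tau=\mu^{(p-2)/2}$, the problem becomes
\[
(-\Delta+V+\la)w=\tau|w|^{p-2}w,\qquad\int w^2=1 .
\]
Since $\La$ is simple, the implicit function theorem gives exactly one solution $(\la,w)$ near $(-\La,\varphi)$ for each small $\tau$. The corresponding pair $(\la,u)$ lies in $\Sigma$, because $-\la$ is an eigenvalue close to $\La$. In particular, $\Sigma\ne\emptyset$.

\emph{Step 2: local structure.} By Propositions \ref{propplane} and \ref{propball}, Lemma \ref{lemlin} applies at every point of $\Sigma$. So each point of $\Sigma$ lies on a unique maximal $C^1$ curve $\la\in(\alpha,\beta)\mapsto(\la,u_\la)\in\Sigma$, with $\alpha\ge-\La$. Since $L\,\partial_\la u_\la=-u_\la$, Lemma \ref{lemlin} gives $M'>0$ along the curve. The action
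\begin{equation}\label{eqaction}
c(\la)=E(u_\la)+\frac\la2M(\la)=\frac{p-2}{2p}\int|u_\la|^p\qquad\text{satisfies}\qquad c'=\frac M2 .
\end{equation}

Suppose that $c$ and $M$ stay bounded as $\la$ tends to a finite endpoint. Testing \eqref{eqmain} with $u_\la$ shows that $u_\la$ is bounded in $\cH$. By the equation and the compact embeddings, it is relatively compact. A nonzero limit point would belong to $\Sigma$, and the curve could be continued. Hence $u_\la\to0$ at such an endpoint.

\emph{Step 3: the left endpoint.} Both $c$ and $M$ are positive and increasing, so $u_\la\to0$ as $\la\to\alpha$. Therefore $-\alpha=e(0)=\La$, and $u_\la/\|u_\la\|_{L^2}\to\pm\varphi$ in $\cH$. Thus every maximal curve contains, up to sign, the solution of Step 1 for all small $\mu$. By uniqueness of continuation, any two maximal curves coincide up to sign.

\emph{Step 4: the right endpoint.} Suppose that $\beta<\infty$. The sets $D=\{x\in\Omega:V\le2|\la|+2\}$ are then uniformly bounded. From $\int Vu_\la^2\le\int|u_\la|^p+|\la|M$ we obtain
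\[
M=\int_Du_\la^2+\int_{\Omega\setminus D}u_\la^2\le|D|+\frac32\int|u_\la|^p+\frac M2 .
\]
Hence $2c'=M\le C(1+c)$, and both $c$ and $M$ are bounded by Gronwall's lemma. Step 2 gives $u_\la\to0$ as $\la\to\beta$, which contradicts $M'>0$. So $\beta=\infty$.
\end{proof}

Thus $M$ is a bijection from $(-\La,\infty)$ onto $(0,M_\infty)$, where by \eqref{eqaction}
\begin{equation}\label{eqMinf}
M_\infty=\lim_{\la\to\infty}\frac{2c(\la)}\la\in(0,\infty].
\end{equation}
It remains to compute $M_\infty$. Recall that $Q$ minimizes $\|w\|_{H^1}^2/\|w\|_{L^p}^2$ on $\R^N$. Since $V\ge0$, testing \eqref{eqmain} with $u_\la$ and rescaling gives
\begin{equation}\label{eqlow}
\int|u_\la|^p\ge\la^{\frac p{p-2}-\frac N2}\int_{\R^N}Q^p\qquad\text{for }\la>0 .
\end{equation}
For $p<p_c$ the exponent exceeds $1$, and so $M_\infty=\infty$.

\subsection{Proof of Theorem \ref{thmplane} and of Corollary \ref{corGP}}

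Part (ii) of the theorem is Proposition \ref{propbranch}. For the count in part (i), only the value of $M_\infty$ at $p=4$ is missing. The infimum
\[
\inf_{w\in\cH\setminus\{0\}}\frac{\int(|\nabla w|^2+(V+\la)w^2)}{\|w\|_{L^4}^2}
\]
is attained by a positive solution of \eqref{eqmain}. By uniqueness, it equals $\|u_\la\|_{L^4}^2$. Test it with $w=\zeta(x)Q(\sqrt\la\,x)$, where $\zeta\in C_c^\infty(\Omega)$ equals $1$ near $0$. Together with \eqref{eqlow}, this gives
\[
\frac1\la\int u_\la^4\to\int_{\R^2}Q^4=2\int_{\R^2}Q^2\qquad\text{as }\la\to\infty .
\]
By \eqref{eqaction} and \eqref{eqMinf}, $M_\infty=\|Q\|_{L^2}^2$.

For $\mu<\mu^*$, the sharp Gagliardo--Nirenberg inequality \cite{Wein} makes $E$ coercive on the constraint \eqref{eqmass}, so a minimizer exists. The modulus of any real or complex minimizer is again a minimizer. It is therefore the unique positive solution of mass $\mu$. Equality in $|\nabla|u||\le|\nabla u|$ then shows that the phase is constant. This completes part (i). The corollary follows by taking $p=4$, $\mu=a$ and $u=\sqrt a\,w$. \qed

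\subsection{Proof of Theorem \ref{thmball}}

By Proposition \ref{propbranch} and \eqref{eqlow}, only part (ii) remains. Let $p=p_c$, put $\mu_k=M_\infty$, and write $c_k$ for the action on the branch with $k$ nodes.

For this exponent, $\frac Np-\frac{N-2}2=\frac{p-2}p$. Integrating \eqref{eqpoho} over $(0,1)$ gives $2c_k>\la M=2\la c_k'$. Hence
\begin{equation}\label{eqdecr}
\frac{2c_k(\la)}\la\ \text{ decreases strictly on $(0,\infty)$ to }\mu_k<\infty .
\end{equation}
Let $w_\la=\la^{-N/4}u_\la(\cdot/\sqrt\la)$, extended by zero. These functions solve $-\Delta w+w=|w|^{p-2}w$ in $B_{\sqrt\la}$, and
\[
\|w_\la\|_{H^1}^2=\|w_\la\|_{L^p}^p=\frac p{p-2}\cdot\frac{2c_k(\la)}\la,\qquad\|w_\la\|_{L^2}^2=M(\la).
\]
By the compact embedding of radial functions \cite{Strauss}, along a sequence $\la\to\infty$ they converge weakly in $H^1$ and strongly in $L^p$ to a radial solution $Q_k$ of \eqref{eqRN}. Since $\|Q_k\|_{H^1}^2=\|Q_k\|_{L^p}^p$, the convergence is strong in $H^1$. Therefore
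\[
\mu_k=\|Q_k\|_{L^2}^2=\frac{p-2}p\|Q_k\|_{L^p}^p .
\]
By the minimizing property of $Q$, the restriction of $w_\la$ to each nodal domain has $L^p$ norm at least $\|Q\|_{L^p}$. So the outermost node stays bounded along the sequence. The convergence also holds in $C^1_{\rm loc}$, and the zeros of $Q_k$ are simple. Hence $Q_k$ has exactly $k$ nodes. In particular, $Q_0=\pm Q$.

Finally, let $R$ be the largest node of $Q_{k+1}$. After rescaling, the restriction of $Q_{k+1}$ to $B_R$ is a solution on $B_1$ with $k$ nodes and $\la=R^2$. Its restriction to the exterior of $B_R$ has $L^p$ norm at least $\|Q\|_{L^p}$. By \eqref{eqdecr},
\[
\mu_{k+1}\ge\frac{2c_k(R^2)}{R^2}+\frac{p-2}p\|Q\|_{L^p}^p>\mu_k+\mu_0 .
\]
This proves part (ii). \qed

\end{document}
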